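\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{\mathcal{D}_s}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On the uniform ellipticity of a fractional Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli and Charro proved that their fractional Monge-Amp\`ere operator, acting on a
Lipschitz and semiconcave function, is uniformly elliptic wherever it is bounded below by a
positive constant. We give a short proof, based on scaling and on the fact that an even
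concave function is nonincreasing on the positive half-line. The proof also improves the
ellipticity constant, whose dependence on the lower bound now has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth convex function, the Monge-Amp\`ere operator is an infimum of linear operators,
\[
n\,(\det D^2u)^{1/n}=\inf\big\{{\rm trace}(A^2D^2u)\ \big|\ A>0,\ \det A=1\big\}.
\]
The matrices in this family can have arbitrarily small eigenvalues. However, if $D^2u$ is
bounded above and its determinant stays away from zero, the degenerate matrices can be
discarded, and the equation becomes uniformly elliptic.

Caffarelli and Charro \cite{CC} introduced the fractional counterpart
\begin{equation}\label{def.Ds}
\Ds u(x)=\inf\bigg\{\frac12\int_{\R^n}\frac{u(x+y)+u(x-y)-2u(x)}{|A^{-1}y|^{n+2s}}\,dy
\ \bigg|\ A>0,\ \det A=1\bigg\},
\end{equation}
for $1/2<s<1$. Their main result, \cite[Theorem 3.1]{CC}, says that if $u$ is Lipschitz and
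semiconcave and $(1-s)\Ds u\geq\eta_0>0$, then the matrices with an eigenvalue below an
explicit $\theta>0$ can be discarded from \eqref{def.Ds}. This gives access to the regularity
theory of Caffarelli and Silvestre \cite{CS1,CS2}.

The proof in \cite{CC} first bounds from below the one-dimensional fractional Laplacian of
$u$ along every line. It then integrates these bounds, using an estimate for the kernel on
the sphere. Jhaveri and Stinga \cite{JS} adapted this scheme to truncated operators, and Wu
\cite{Wu} to a fractional $2$-Hessian.

The purpose of this note is to prove the theorem by comparing just two matrices. Given $A$
with a small eigenvalue $\lambda$, multiply that eigenvalue by a fixed factor larger than
one. Then:
\begin{itemize}
\item[(a)] The value of the linear operator increases by at most a multiple of
$\lambda^{2s}$.
\item[(b)] Rescaling the new matrix to determinant one divides that value by a fixed number
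larger than one.
\end{itemize}
Since the infimum is positive, (b) outweighs (a) for small $\lambda$, and so $A$ is not
close to optimal.

Two recent papers are the closest to ours. Gan and Jiao \cite{GJ} prove uniform ellipticity
for the fractional $k$-Hessians, $2\leq k\leq n$, a class that includes \eqref{def.Ds}. The
idea of varying the smallest eigenvalue and using homogeneity appears in
\cite[Section 4]{GJ}. There the kernel is differentiated, the linear operator is shown to be
a $\mathcal C^1$ function of the matrix, and its derivative is estimated. Statement (a) is
an integrated form of that estimate. Charro, Gonz\'alez, and Soria-Carro \cite{CGS} treat
the fractional $2$-Hessian by comparing a degenerate matrix with a perturbed one, through a
general estimate for pairs of matrices with ordered squares.

Our contribution is the observation that, once the integral is folded across a hyperplane,
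(a) holds already for the integrands, by an elementary monotonicity in one variable. Thus we
need no lower bounds along lines, no estimates or derivatives of the anisotropic kernel, and
no general comparison estimate. The resulting $\theta$ has the optimal order
$\eta_0^{1/(2s)}$, whereas the one in \cite{CC} has order $\eta_0^{n(n-1)/(2s)}$.

Section \ref{sect.prelim} fixes the notation and passes from the viscosity inequality to the
pointwise one. The theorem is stated and proved in Section \ref{sect.main}. In Appendix
\ref{sect.constants} we check that our range of $\theta$ contains the range in \cite{CC}.

\section{Notation and preliminaries}\label{sect.prelim}

Throughout, $n\geq2$, $1/2<s<1$, and $\Omega\subset\R^n$ is open and nonempty. We write
$A>0$ when $A$ is symmetric and positive definite, and $\lambda_{\min}(A)$ for its smallest
eigenvalue. Points are split as $y=(y_1,\bar y)\in\R\times\R^{n-1}$. Surface measure on
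$\partial B_1(0)$ is denoted $d\sigma$, and $\omega_k$ is the measure of the unit sphere of
$\R^k$.

Set $\delta(u,x,y)=u(x+y)+u(x-y)-2u(x)$. The function $u:\R^n\to\R$ will always be Lipschitz
with constant $L>0$ and semiconcave with constant $C>0$. The latter means that
$\delta(u,x,y)\leq C|y|^2$ for all $x,y$ or, equivalently, that $u-\frac C2|\cdot|^2$ is
concave. Hence
\begin{equation}\label{def.rho}
\delta(u,x,y)\leq\rho(|y|),\qquad\text{where}\quad\rho(r)=\min\{2Lr,Cr^2\}.
\end{equation}
Two constants are associated with $\rho$, namely
\[
\mu_1=(1-s)\int_0^\infty\frac{\rho(r)}{r^{1+2s}}\,dr
=\frac{L^{2-2s}}{2s-1}\Big(\frac C2\Big)^{2s-1}
\]
and
\begin{equation}\label{def.kappa}
\kappa=(1-s)\int_{\{y_1>0\}}\frac{\rho(y_1)}{|y|^{n+2s}}\,dy
=\frac{\mu_1}{2}\int_{\partial B_1(0)}|\sigma_1|^{2s}\,d\sigma,
\end{equation}
where the last equality is obtained in polar coordinates.

For $A>0$ of any determinant, let
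\[
\cL_Au(x)=\frac12\int_{\R^n}\frac{\delta(u,x,Ay)}{|y|^{n+2s}}\,dy.
\]
By \eqref{def.rho} the positive part of the integrand is integrable, so
$\cL_Au(x)\in[-\infty,\infty)$. When $\det A=1$, this is the integral in \eqref{def.Ds}
after a change of variables. A dilation gives $\cL_{cA}=c^{2s}\cL_A$ for $c>0$. Since
$(\det B)^{-1/n}B$ competes in \eqref{def.Ds}, it follows that
\begin{equation}\label{scaling}
(\det B)^{2s/n}\,\Ds u(x)\leq\cL_Bu(x)\qquad\text{for every }B>0.
\end{equation}

Viscosity inequalities are understood as in \cite{CC,CS1}.

\begin{definition}
We say that $\Ds u\geq f$ in $\Omega$ in the viscosity sense if the following holds. Let
$N\subset\Omega$ be an open neighborhood of a point $x$, and let
$\psi\in\mathcal C^2(\overline N)$ satisfy $\psi(x)=u(x)$ and $\psi>u$ in $N\setminus\{x\}$.
Then the function $\tilde u$ equal to $\psi$ in $N$ and to $u$ elsewhere satisfies
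$\Ds\tilde u(x)\geq f(x)$.
\end{definition}

The next lemma is standard, see \cite[Lemma 3.3]{CS1} and \cite[Lemma 2.2]{CC}. We include
its proof to keep the note self-contained.

\begin{lemma}\label{lemma.classical}
If $(1-s)\Ds u\geq\eta_0$ in $\Omega$ in the viscosity sense, then at every $x\in\Omega$ the
integrals $\cL_Au(x)$, $A>0$, converge absolutely, and $(1-s)\Ds u(x)\geq\eta_0$.
\end{lemma}

\begin{proof}
By scaling, we may assume $\det A=1$. Semiconcavity provides $p\in\R^n$ such that
$\psi(z)=u(x)+\langle p,z-x\rangle+C|z-x|^2$ is larger than $u(z)$ for $z\neq x$. Taking
$N=B_r(x)\subset\Omega$, we get
\[
\frac{\eta_0}{1-s}\leq\int_{\{|y|<r\}}\frac{C|y|^2}{|A^{-1}y|^{n+2s}}\,dy
+\frac12\int_{\{|y|\geq r\}}\frac{\delta(u,x,y)}{|A^{-1}y|^{n+2s}}\,dy.
\]
As $r\to0$, the first term tends to $0$. The second tends to $\cL_Au(x)$, by monotone
convergence applied to the positive and negative parts of the integrand. Therefore
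$(1-s)\cL_Au(x)\geq\eta_0$, and in particular the negative part is integrable as well.
\end{proof}

\section{Local uniform ellipticity}\label{sect.main}

For $\theta>0$, the truncated operator is
\[
\Ds^\theta u(x)=\inf\big\{\cL_Au(x)\ \big|\ A>0,\ \det A=1,\ \lambda_{\min}(A)\geq\theta\big\}.
\]
Its matrices satisfy $\theta I\leq A\leq\theta^{1-n}I$, so it is uniformly elliptic. The
following is \cite[Theorem 3.1]{CC} with a larger range of $\theta$ (see Lemma
\ref{lemma.constants}).

\begin{theorem}\label{thm.main}
Let $1/2<s<1$, and let $u:\R^n\to\R$ be Lipschitz with constant $L$ and semiconcave with
constant $C$. Suppose that
\[
(1-s)\,\Ds u\geq\eta_0>0\qquad\text{in }\Omega
\]
in the viscosity sense. Then $\Ds u(x)=\Ds^\theta u(x)$ in the classical sense for every
$x\in\Omega$, whenever
\begin{equation}\label{range}
0<\theta<\Big(\frac{\eta_0}{n\kappa}\Big)^{\frac1{2s}},
\end{equation}
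with $\kappa$ given by \eqref{def.kappa}.
\end{theorem}

\begin{remark}[The local case]
As $s\to1$ we have $\kappa\to C\omega_n/(4n)$, and \eqref{range} becomes
$\theta^2<4\eta_0/(C\omega_n)$. This is the sharp threshold for the limiting inequality
$\frac{\omega_n}{4}(\det D^2u)^{1/n}\geq\eta_0$ with $0<D^2u\leq CI$, because
${\rm trace}(A^2D^2u)$ is minimized exactly at $A^2=(\det D^2u)^{1/n}(D^2u)^{-1}$.
\end{remark}

In the local case, raising an eigenvalue of $A$ from $\lambda$ to $t$ adds
$(t^2-\lambda^2)u_{ee}\leq C(t^2-\lambda^2)$ to ${\rm trace}(A^2D^2u)$, where $e$ is the
corresponding unit eigenvector. The only estimate we need is the fractional version of this
fact.

\begin{proposition}\label{prop.stretch}
Under the hypotheses of Theorem \ref{thm.main}, let $x\in\Omega$. Let $e$ be a unit
eigenvector of $A>0$ with eigenvalue $\lambda$, and let $A_t=A+(t-\lambda)\,e\otimes e$.
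Then
\[
(1-s)\,\cL_{A_t}u(x)\leq(1-s)\,\cL_Au(x)+\kappa\,(t^{2s}-\lambda^{2s})
\qquad\text{for all }t\geq\lambda.
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix $x\in\Omega$ and set $m=(1-s)\Ds u(x)$. By Lemma \ref{lemma.classical},
$\eta_0\leq m<\infty$. Since $n\kappa\theta^{2s}<\eta_0$ and $(a^n-1)/(a-1)\to n$ as
$a\to1$, we can fix $a>1$ such that
\[
\gamma=(a-1)\,\eta_0-(a^n-1)\,\kappa\,\theta^{2s}>0.
\]
Let $A>0$ have $\det A=1$ and $\lambda=\lambda_{\min}(A)<\theta$, and take
$t=a^{n/(2s)}\lambda$. Then $\det A_t=t/\lambda=a^{n/(2s)}$, so \eqref{scaling} and
Proposition \ref{prop.stretch} give
\[
a\,m\leq(1-s)\,\cL_{A_t}u(x)\leq(1-s)\,\cL_Au(x)+(a^n-1)\,\kappa\,\lambda^{2s}.
\]
Hence $(1-s)\cL_Au(x)\geq m+\gamma$. As $\gamma$ does not depend on $A$, removing all these
matrices from \eqref{def.Ds} leaves the infimum unchanged.
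\end{proof}

\subsection{Proof of Proposition \ref{prop.stretch}}
Choose orthonormal coordinates in which $e=e_1$, so that $A_ty=(ty_1,\bar A\bar y)$ with
$\bar A$ independent of $t$. The function $v(y)=\frac12\delta(u,x,y)$ is Lipschitz and
semiconcave with the same constants as $u$. For $r\in\R$ and $z\in\R^{n-1}$, let
\[
w(r,z)=v(r,z)+v(-r,z).
\]
For fixed $z$, the function $w(r,z)-Cr^2$ is even and concave in $r$, hence nonincreasing
for $r\geq0$. The function $w(r,z)-2Lr$ is nonincreasing by the Lipschitz bound. Therefore
their maximum, which is $w(r,z)-\rho(r)$, is nonincreasing for $r\geq0$.

Now fold the integral $\cL_{A_t}u(x)=\int_{\R^n}v(A_ty)\,|y|^{-n-2s}\,dy$ across
$\{y_1=0\}$, and replace $y$ by $ty$ in \eqref{def.kappa}. This gives
\[
(1-s)\,\cL_{A_t}u(x)-\kappa\,t^{2s}
=(1-s)\int_{\{y_1>0\}}\frac{w(ty_1,\bar A\bar y)-\rho(ty_1)}{|y|^{n+2s}}\,dy.
\]
The integrand is nonincreasing in $t>0$, and hence so is the left-hand side. Since
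$A_\lambda=A$, the proposition follows.\qed

\medskip

The proof of Theorem \ref{thm.main} is now complete. We close the section with an example.

\begin{remark}[The power of $\eta_0$ in \eqref{range} is optimal]
Let $P={\rm diag}(1,b,\ldots,b)$ with $0<b<1$, and $d=(\det P)^{1/n}$. The function
$u(x)=(1+|Px|^2)^{1/2}$ admits $L=C=1$. For $A>0$ with $\det A=1$, let $J(A)$ be the mean of
$|PA\sigma|^{2s}$ over the unit sphere. The mean of $|PA\sigma|^{-n}$ is $d^{-n}$, as one
sees by computing the volume of $\{|PAy|<1\}$. By Jensen's inequality, $J(A)\geq d^{2s}$,
with equality exactly when $|PA\sigma|$ is constant, that is, when $A=dP^{-1}$.

The function $(1+|\cdot|^2)^{1/2}$ is radial, convex, and uniformly convex in $B_2(0)$. Polar
coordinates then give $\cL_Au\geq c_1J(A)$ in $B_1(0)$ and $\cL_Au(0)=c_2J(A)$, with
$c_1,c_2>0$ depending only on $n$ and $s$. So the theorem applies in $B_1(0)$ with
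$\eta_0=(1-s)c_1d^{2s}$. On the other hand, the only minimizer at the origin has smallest
eigenvalue $d$. By compactness, $\Ds^\theta u(0)>\Ds u(0)$ for every $\theta>d$, and $d$ is a
fixed multiple of $\eta_0^{1/(2s)}$.
\end{remark}

\appendix

\section{Comparison of the ellipticity constants}\label{sect.constants}

In \cite[Theorem 3.1]{CC} the range is $\theta<\big(\mu_0/(n\mu_1)\big)^{(n-1)/(2s)}$, where
$\mu_0=C_1^{1-n}C_2^{-1}(\eta_0/2)^n$ and
\[
C_1=\frac{\mu_1\,\omega_{n-1}}{2}\cdot
\frac{\sqrt\pi\;\Gamma\big(\frac{n-1}2+s\big)}{\Gamma\big(\frac n2+s\big)},
\qquad
C_2=\frac{\omega_{n-1}}{2}\cdot
\frac{\Gamma\big(\frac{n-1}2\big)\,\Gamma\big(s+\frac12\big)}{\Gamma\big(\frac n2+s\big)}.
\]
Every positive $\theta$ in that range satisfies \eqref{range}, by the following lemma.

\begin{lemma}\label{lemma.constants}
Under the hypotheses of Theorem \ref{thm.main},
$\big(\frac{\mu_0}{n\mu_1}\big)^{n-1}\leq\frac{\eta_0}{2n\kappa}$.
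\end{lemma}

\begin{proof}
Euler's beta integral, in the form
\[
\int_{\partial B_1(0)}|\sigma_1|^{\alpha}|\bar\sigma|^{\beta}\,d\sigma
=\omega_{n-1}\,\frac{\Gamma\big(\frac{\alpha+1}2\big)\,\Gamma\big(\frac{\beta+n-1}2\big)}
{\Gamma\big(\frac{\alpha+\beta+n}2\big)},
\]
shows that $C_2\mu_1=\kappa$ and
$2C_1=\mu_1\int_{\partial B_1(0)}|\bar\sigma|^{2s}\,d\sigma$. On the unit sphere,
$|\sigma_1|^{2s}\geq\sigma_1^2$ and $|\bar\sigma|^{2s}\geq|\bar\sigma|^2$, and these two
squares have means $1/n$ and $(n-1)/n\geq1/2$. Hence both $n\kappa$ and $2C_1$ are at least
$\mu_1\omega_n/2$. By Lemma \ref{lemma.classical} and \eqref{def.rho}, we also have
$\eta_0\leq(1-s)\cL_Iu(x)\leq\mu_1\omega_n/2$ for $x\in\Omega$. Therefore
\[
\frac{\mu_0}{n\mu_1}=\frac{\eta_0}{2n\kappa}\Big(\frac{\eta_0}{2C_1}\Big)^{n-1}
\leq\frac{\eta_0}{2n\kappa}<1,
\]
and the claim follows because $n-1\geq1$.
\end{proof}

\end{document}
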